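# Optimal amplification and multi-port switching of vector beams in nonlinear cubic birefringent waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest gain that a TM pump can give to a TE signal in a birefringent Kerr waveguide array whose coupling exceeds a sharp threshold. At any input powers, a fraction arbitrarily close to 100% of the light can reach one distant port in the signal polarization. We also prove that a pump of any power can route a weak unkicked signal to any of arbitrarily many ports, with arbitrarily large gain.

## 1. Introduction

Arrays of weakly coupled nonlinear waveguides allow one optical beam to steer another [1]. In birefringent Kerr arrays, four-wave mixing (FWM) also transfers power between the TE and TM polarizations [2], so a beam can be amplified while it is steered.

Vicencio, Molina, and Kivshar [3] demonstrated this numerically with discrete vector solitons. Their gain fell quickly with the switching distance: about 6000% with no displacement, 800% at 4 sites, and 70% at 13 sites. Later work analyzed the Peierls–Nabarro barrier and the stability of these solitons [4,5]. Other proposals use parametric mixing in quadratic arrays [6] or soliton scattering by an engineered potential [7]. To our knowledge, the optimal gain has not been determined, nor whether it must decrease with the displacement.

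Phase-matched FWM has been observed in photonic lattices [8]. The main obstacle to high efficiency is that the Kerr phase mismatch changes as the pump is depleted. For continuous waves it can be offset by a linear mismatch [9], or removed by level design in atomic media [10]. For pulses the intensity is not uniform, and this limited the depletion to 95% in the fiber experiment of Ref. [11].

In this Letter, we prove that the gain can approach the limit set by power conservation while the beam moves arbitrarily far. We use a launch angle at which two phase-matched waves travel together, and a weak gate beam that cancels their Kerr mismatch along a moving front. All results are analytical.

We consider the model of Refs. [2,3] on an infinite array,

$$
\begin{aligned}
-i\frac{da_n}{dz}&=a_n+V(a_{n+1}+a_{n-1})+(|a_n|^2+A|b_n|^2)a_n+Bb_n^2a_n^*,\\
-i\frac{db_n}{dz}&=-b_n+V(b_{n+1}+b_{n-1})+(|b_n|^2+A|a_n|^2)b_n+Ba_n^2b_n^*,
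\end{aligned}\tag{1}
$$

where $a_n$ and $b_n$ are the TE and TM amplitudes, $0<A\le1$, and $B,V>0$. The experimental values are $A=1$, $B=0.5$, and $V=0.92$. The power $P=P_a+P_b=\sum_n(|a_n|^2+|b_n|^2)$ is conserved, and so is the Hamiltonian $H$, where

$$
\begin{aligned}
-H&=P_a-P_b+2V\,\mathrm{Re}\sum_n(a_n^*a_{n+1}+b_n^*b_{n+1})+\sum_nQ_n,\\
Q_n&=\tfrac12(|a_n|^4+|b_n|^4)+A|a_nb_n|^2+B\,\mathrm{Re}(a_n^2b_n^{*2}).
\end{aligned}\tag{2}
$$

For input powers $P_a^0$ and $P_b^0$, the gain defined in Ref. [3] therefore obeys

$$
\frac{P_a(z)-P_a^0}{P_a^0}\le\frac{P_b^0}{P_a^0}.\tag{3}
$$

For $V>1/2$, define $k_*\in(0,\pi/2)$ and two velocities by

$$
2V\cos^3k_*=1,\qquad u=2V\sin k_*,\qquad v=u+2V\sin3k_*=4\tan k_*.\tag{4}
$$

For $V=0.92$, $k_*\approx0.616$ and $u\approx1.06$. We establish three results.

**(I)** *Let $V>1/2$, and fix any $P_a^0,P_b^0,\eta>0$. For every integer $m$ with $|m|$ large enough, there is a finitely supported input with these powers, whose TE part lies in $|n|\le\eta|m|$, such that at $L=|m|/u$*

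$$
\sum_{|n-m|\le\eta|m|}|a_n(L)|^2>P-\eta.\tag{5}
$$

**(II)** *Let $V>1/2$ and $V\ne4$. Fix any $P_b^0,G,\eta>0$, any number $J$ of ports, and any smooth compactly supported $f$ with $\int|f|^2=1$. For all small enough $\varepsilon$, there are a length $L$, $J$ adjacent blocks of waveguides, and $J$ TM inputs of power $P_b^0$ with the following property. For the unkicked signal $a_n(0)=\nu\sqrt\varepsilon f(\varepsilon n)$, with any small enough complex $\nu\ne0$, the $j$th input delivers a TE power greater than $GP_a^0$ to block $j$ at $z=L$. The TE power in all other blocks together is less than $\eta$ times that in block $j$. The blocks can be placed farther from the signal than any given number of signal widths.*

**(III)** *Let $A+B>1$. The bound (3) is the supremum of the gain for all positive input powers if and only if $V\ge1/2$.*

We first specify the input profiles. Linear waves have the phases $\psi_j=(\pm1+2V\cos k_j)z-k_jn$, with the upper sign for TE. We superpose finitely many such *carriers* with broad envelopes,

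$$
U_n^\varepsilon=\sqrt\varepsilon\sum_j\mathbf e_jF_j(x,t)e^{i\psi_j},\qquad x=\varepsilon(n+uz),\quad t=\varepsilon z,\tag{6}
$$

where $U=(a,b)$ and $\mathbf e_j$ selects the polarization. Wave numbers are taken modulo $2\pi$.

A cubic product of carriers $k_1,k_2,k_3$, with the last one conjugated, drives the wave number $k_1+k_2-k_3$. Let $D$ be its propagation constant minus that of the driven linear wave. Then $D=M$ for the self- and cross-phase terms, $D=M-4$ for $b^2a^*$, and $D=M+4$ for $a^2b^*$, where

$$
M(k_1,k_2,k_3)=8V\cos\frac{k_1+k_2}{2}\,\sin\frac{k_1-k_3}{2}\,\sin\frac{k_2-k_3}{2}.\tag{7}
$$

A product is *resonant* if $D=0$. A set of carriers is *closed* if every resonant product drives one of its members. The envelope equations equate $-i(\partial_t+v_j\partial_x)F_j$ to the sum of the resonant products that drive carrier $j$. We allow a small velocity error $\Delta=\max_j|v_j-u+2V\sin k_j|$.

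*Let the $F_j$ be a smooth, compactly supported solution of the envelope equations of a closed set for $0\le t\le T$. There is a constant $C$, independent of the wave numbers, such that for $\Delta<1/C$ the solution of Eq. (1) with input $U^\varepsilon(0)$ satisfies*

$$
\limsup_{\varepsilon\to0}\ \sup_{0\le z\le T/\varepsilon}\|U-U^\varepsilon\|_{\ell^2}\le C\Delta.\tag{8}
$$

*This remains true if each input polarization is multiplied by a factor $1+o(1)$, or if some cubic terms are deleted from Eq. (1) and from the envelope equations.*

The proof follows the Wiener-algebra method of nonlinear geometric optics [12]. Put $\|U\|=\|\hat U\|_{L^2}+\varepsilon^{-1/2}\|\hat U\|_{L^1}$, where $\hat U$ is the Fourier series and the Brillouin zone has unit measure. The linear evolution preserves this norm, and Young's inequality gives $\|XYZ^*\|\le\varepsilon\|X\|\|Y\|\|Z\|$. Two summations by parts bound the transform of each packet in Eq. (6) by $C\varepsilon^{-1/2}\min(1,\varepsilon^2/\kappa^2)$, where $\kappa$ is the distance from its carrier. Such packets therefore have uniformly bounded norms.

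Insert Eq. (6) in Eq. (1) and expand $F_j(x\pm\varepsilon,t)$. The residual consists of the nonresonant products, of norm $O(\varepsilon)$, and terms of norm at most $C\varepsilon(\Delta+\varepsilon)$. Add to $U^\varepsilon$ each nonresonant product divided by its $D$. This changes $U^\varepsilon$ by $O(\varepsilon)$ and reduces the residual to $C\varepsilon\Delta+O(\varepsilon^2)$. Only the $O$-terms depend on the wave numbers. As long as the norm $e(z)$ of the error is at most 1, Duhamel's formula gives

$$
e(z)\le C\Delta+o(1)+C\varepsilon\int_0^ze(z')\,dz'.
$$

Gronwall's inequality keeps $e<1$ for small $\Delta$ and $\varepsilon$, and proves Eq. (8).

Distinct carriers become orthogonal as $\varepsilon\to0$, so the power of Eq. (6) in a window tends to the corresponding sum of integrals $\int|F_j|^2dx$. We may also use bounded, discontinuous envelopes. Indeed, the solutions of systems (9) and (16) below are bounded on $[0,T]$ in terms of the supremum of their data. By Gronwall's inequality, smoothed data then give smooth solutions that converge in $L^2$. Hence any strict inequality for the output powers of an envelope solution carries over to Eq. (1), with exactly the prescribed input powers. We first smooth the data, then take $\Delta$ small, and finally take $\varepsilon$ small.

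**To prove (I)**, we let two TM waves merge into one TE wave. Take a TE carrier $s$ at $\pi-k$, and TM carriers $b$ and $r$ at $\pi-k-q$ and $\pi-k+q$, where

$$
2V\cos k\,\sin^2(q/2)=1,\qquad 0<q<\pi.
$$

By Eq. (7), $2\psi_s=\psi_b+\psi_r$. As $k\to k_*$, we have $q\to\pi-2k_*$, and the three velocities tend to $0$, $0$, and $v$. We add a TE *gate* $g$, whose wave number $k_g$ is close to a root of $2V\sin k_g=u+c$. Here $c>0$ is small.

We require the four wave numbers to be distinct, with no two of them, equal or not, summing to $\pi$. For $s,b,r$, this holds whenever $k$ is close to $k_*$ but different from it. First, $2k\ne\pi$. Second, $2k\pm q\equiv\pi$ gives $\sin^2(q/2)=\cos^2k$, which forces $k=k_*$. Third, $2k\pm2q\equiv\pi$ gives $[1-1/(V\cos k)]^2=\sin^2k$, which has finitely many roots. For the gate, the requirement excludes finitely many $k_g$. By Eq. (7), the only resonant self- and cross-phase products then have the form $|F_i|^2F_j$.

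Among the FWM products, $s^2b^*$, $s^2r^*$, and $brs^*$ are resonant. The products $b^2s^*$ and $r^2s^*$ have the same phases as the cross-phase products $bsr^*$ and $rsb^*$, so they are not. For an FWM product containing $g$, the mismatch $M\pm4$ is a trigonometric polynomial in $k_g$. It is not identically zero, since $M=0$ when $k_g$ equals the wave number of a TM factor. We exclude its finitely many roots.

We thus obtain closed sets with arbitrarily small $\Delta$ for the system

$$
\begin{aligned}
-is_t&=(|s|^2+2|g|^2+A|b|^2+A|r|^2)s+2Bbrs^*,\\
-ib_t&=(|b|^2+2|r|^2+A|s|^2+A|g|^2)b+Bs^2r^*,\\
-i(r_t+vr_x)&=(|r|^2+2|b|^2+A|s|^2+A|g|^2)r+Bs^2b^*,\\
-i(g_t-cg_x)&=(|g|^2+2|s|^2+A|b|^2+A|r|^2)g.
\end{aligned}\tag{9}
$$

This system conserves the total power. Moreover, $|s|^2+2|b|^2$ is independent of $t$, $|g|$ is constant along its rays, and $|r|$ grows at most linearly along its rays. These facts give the bounds needed for smoothing.

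On the strip $0\le x\le\ell$, we seek a traveling front in $y=x+ct-\ell$:

$$
s=\sigma(y),\quad b=\phi(y)e^{i\Omega t},\quad r=\sqrt\lambda\,\rho(y)e^{-i\Omega t},\quad |g|^2=h(y),
$$

with $\lambda=c/(c+v)$ and $\Omega=[A(1+\lambda)-2]/(1-\lambda)$. Equations (9) become

$$
\begin{aligned}
-ic\sigma'&=(|\sigma|^2+2h+A|\phi|^2+A\lambda|\rho|^2)\sigma+2B\sqrt\lambda\,\phi\rho\sigma^*,\\
-ic\phi'&=(-\Omega+|\phi|^2+2\lambda|\rho|^2+A|\sigma|^2+Ah)\phi+B\sqrt\lambda\,\sigma^2\rho^*,\\
-ic\rho'&=\lambda(\Omega+\lambda|\rho|^2+2|\phi|^2+A|\sigma|^2+Ah)\rho+B\sqrt\lambda\,\sigma^2\phi^*.
\end{aligned}\tag{10}
$$

They preserve the relations $|\phi|^2=|\rho|^2=w$ and $|\sigma|^2=1-2w$. With $\theta=2\arg\sigma-\arg\phi-\arg\rho$, they reduce to

$$
\begin{aligned}
cw'&=-2B\sqrt\lambda\,w(1-2w)\sin\theta,\\
c\theta'&=\gamma h-\alpha w+2B\sqrt\lambda\,(4w-1)\cos\theta,
\end{aligned}\tag{11}
$$

where $\alpha=1+\lambda^2+4(1-A)(1+\lambda)\ge1$ and $\gamma=4-A(1+\lambda)>2$.

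The term $\alpha w$ is the Kerr mismatch, and the gate can cancel it exactly. Put $d=c/(2B\sqrt\lambda)$, which tends to zero with $c$. For $y\ge-\sqrt d$, we take the solution

$$
\theta=\frac\pi2,\qquad w=\frac1{2(1+e^{y/d})},\qquad h=\frac\alpha\gamma\,w.\tag{12}
$$

For $y<-\sqrt d$, we set $h=0$ and continue the solution of Eqs. (10). There, Eqs. (11) conserve $\alpha w^2/2+2B\sqrt\lambda\,w(1-2w)\cos\theta$. Since $w(1-2w)\le1/8$,

$$
\frac14\ge w(y)^2\ge w(-\sqrt d)^2-\frac{B\sqrt\lambda}{2\alpha}\qquad(y\le-\sqrt d).\tag{13}
$$

Thus, as $c\to0$, $w\to1/2$ uniformly on this half-line, while $\int h\,dy\to0$ and $\int_0^\infty w\,dy=(d/2)\ln2\to0$.

We now embed the front in a solution of finite power for $0\le t\le T$, where $cT\ge\ell$. Set $s=b=0$ outside the strip. There, $r$ and $g$ keep their moduli along their rays, and their phase shifts depend only on these known moduli. We can therefore choose $r(x,0)$ on $-vT<x<0$ so that $r$ arrives at $x=0$ with the value required by the front. Elsewhere outside the strip, set $r(x,0)=0$. Launch the gate with intensity $h(y)$ for $y\le cT$, which covers every ray that enters the strip.

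The flux of $r$ is $v\lambda w=c(1-\lambda)w$. The TM powers at $t=0$ and $t=T$ are therefore

$$
P_b^{\rm in}=2\int_{-\ell}^0w\,dy+(1-\lambda)\int_0^{cT-\ell}w\,dy,\tag{14}
$$

$$
P_b^{\rm out}=(1+\lambda)\int_{cT-\ell}^{cT}w\,dy+(1-\lambda)\int_0^{cT}w\,dy\le d\ln2.\tag{15}
$$

The TE input power is at most $\int_{-\ell}^0(1-2w)\,dy+\int h\,dy$. As $c\to0$, this tends to zero and $P_b^{\rm in}-\ell\to0$, uniformly for $P_b^0/2\le\ell\le2P_b^0$ and $T\ge2P_b^0/c$.

Fix $c<\eta u$ so small that $d<\min(1,\eta)$, the TE input is below $P_a^0$, and $|P_b^{\rm in}-\ell|<P_b^0/2$. Next fix $T\ge2P_b^0/c$ with $cT+2P_b^0+1<\eta uT$. By continuity, some $\ell$ gives $P_b^{\rm in}=P_b^0$. Put the unused signal power in the gate carrier on $cT<y<cT+1$. It never enters the strip, and its phase shift on $r$ does not affect Eq. (15).

All TE light stays in $|x|<\eta uT$, and by Eq. (15) its final power exceeds $P-\eta$. Taking $\varepsilon=uT/|m|$ in Eq. (8) proves (5) for $m<0$. The reflection $n\to-n$ gives $m>0$.

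**To prove (II)**, we first delete from Eq. (1) the terms that are nonlinear in $a$. Write $k=k_*$. We take a TM pump $b$ at $k$ and a weak TM beam $g$ at $\pi$. The TE carriers are the signal $p$ at $0$, a wave $s$ at $\pi-k$, and an idler $r$ at $3k-\pi$. They are distinct because $V\ne4$ means $k\ne\pi/3$.

This set is closed. No two TM wave numbers sum to $\pi$, no TE wave number equals a TM one, and the only TE–TM pairs summing to $\pi$ are $(p,g)$ and $(s,b)$. An FWM product with TE wave number $k_a$ requires $M=4$. For two pump factors, this means $k_a=k\pm(\pi-2k)$, which gives $s$ and $r$. Next, $M(\pi,\pi,k_a)\le0$. Finally,

$$
M(k,\pi,k_a)=4V\sin\tfrac k2\left[\sin\left(k_a-\tfrac k2\right)-\sin\tfrac k2\right]
$$

is negative for $p$ and $r$. For $s$, it equals $2(1-\cos k)/\cos^2k$, which is 4 only at $k=\pi/3$.

With $I=|b|^2+|g|^2$ and $\Delta=0$, the envelope equations are

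$$
\begin{gathered}
-ib_t=(|b|^2+2|g|^2)b,\qquad -i(g_t+ug_x)=(|g|^2+2|b|^2)g,\\
-i(p_t+up_x)=AIp+Abg^*s,\\
-is_t=AIs+Agb^*p+Bb^2r^*,\\
-i(r_t+vr_x)=AIr+Bb^2s^*.
\end{gathered}\tag{16}
$$

The TM moduli are constant along rays and the TE equations are linear, so the bounds needed for smoothing hold.

Let block $j$ be $[x_j-1,\,x_j+P_b^0+1)$, where $x_j=x_0+j(P_b^0+2)$ and $x_0$ lies to the right of the support of $f$. At $t=0$, take

$$
p=f,\qquad s=r=0,\qquad g=\delta f^*(x)e^{-i(1+A)x/u},
$$

with $\delta>0$ small. For port $j$, take $b=1$ on $[x_j,x_j+\ell]$ and $b=0$ elsewhere, where $\ell=P_b^0-\delta^2$. Both $p$ and $g$ remain supported where $x-ut\in\operatorname{supp}f$. They have therefore left all blocks by a time $t_0$ that does not depend on $\delta$.

While crossing the signal, the pump acquires a co-moving seed. At its left edge, $r=0$ and, up to a constant phase,

$$
gb^*p=\delta|f(x_j-ut)|^2e^{iAt}+O(\delta^3).
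$$

Integrating the equation for $s$ gives $|s(x_j,t_0)|=A\delta/u+O(\delta^3)$. Fix $\delta$ so that this is nonzero for all $j$. Within the pump, the solution is continuous, because its initial and incoming data are continuous and compatible.

For $t\ge t_0$, the pump is $b=e^{it+i\chi}$, with $\chi=2\delta^2/u$. Put $\xi=x-x_j$, $\tau=t-\xi/v$, and

$$
s=Se^{i[A\tau+(2-A)\xi/v]},\qquad r=iR^*e^{i[(2-A)\tau+A\xi/v+2\chi]}.
$$

For $\tau\ge t_0$ and $0\le\xi\le\ell$, we obtain

$$
S_\tau=BR,\qquad vR_\xi=BS,\qquad R(0,\tau)=0,\tag{17}
$$

with $S(\cdot,t_0)\ne0$ in $L^2$. These are the equations of transient Raman amplification [13].

Every nonzero seed grows without bound. To see this, write $S(\tau)=e^{(\tau-t_0)K}S(t_0)$, where $KS=(B^2/v)\int_0^\xi S\,d\xi'$. Since $\|K^n\|\le(B^2\ell/v)^n/n!$ on $L^2(0,\ell)$, this is an entire function of $\tau$, and

$$
\|S(\tau)\|_{L^2}\le\|S(t_0)\|_{L^2}\exp\!\left(2B\sqrt{\ell|\tau-t_0|/v}\right).\tag{18}
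$$

On the whole real axis, $Y_j(\tau)=\|S(\tau)\|_{L^2}^2$ obeys $Y_j'=v|R(\ell,\tau)|^2\ge0$. If $Y_j$ stayed bounded as $\tau\to+\infty$, then $S$ would be bounded on that axis. Equation (18) and the Phragmén–Lindelöf and Liouville theorems would make $S$ constant in $\tau$. Then $KS=0$, so $S=0$, a contradiction. Hence $Y_j\to\infty$.

For large $T$, put $\tau_1=T-\ell/v$. Integrating $\partial_\tau|S|^2=v\partial_\xi|R|^2$ over the triangle $\xi\ge0$, $\tau_1\le\tau\le T-\xi/v$, shows that the TE power in block $j$ at $t=T$ is at least $Y_j(\tau_1)$. The other blocks contain only idler light within a distance $\Lambda=J(P_b^0+2)$ of the pump. Its power is at most $Y_j(\tau_1)-Y_j(\tau_1-\Lambda/v)$.

By Eq. (18), the nondecreasing function $\sum_j\ln Y_j$ is $O(\sqrt\tau)$. Its increments over intervals of length $\Lambda/v$ are therefore arbitrarily small at some arbitrarily large times. We can thus choose one $T$, as large as we wish, at which the gain and crosstalk inequalities hold for every $j$. The blocks then lie $[uT-O(1)]/\varepsilon$ sites from the signal input.

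Equation (8) transfers these inequalities to the linearized array. This is uniform in the phase of $\nu$, because a phase factor on $p$ and $s$, with its conjugate on $r$, is a symmetry of Eqs. (16). Finally, fix $\varepsilon$ and $L=T/\varepsilon$. In the variables $(a/|\nu|,b)$, the deleted terms are $O(|\nu|^2)$. Continuous dependence in $\ell^2$ completes the proof of (II).

**To prove (III)**, let $I_n=|a_n|^2+|b_n|^2$. We have $-BI_n^2/4\le Q_n\le(2+B)I_n^2/4$ and $\sum_nI_n^2\le P^2$. The coupling term in Eq. (2) has modulus at most $2VP$. Conservation of $H$ then gives, for every input and every $z$,

$$
P_a(z)-P_a^0\le2VP+\tfrac14(1+B)P^2.\tag{19}
$$

If $V<1/2$, the right side is less than $P_b^0$ when $P$ and $P_a^0/P$ are small, so the bound (3) cannot be approached. The case $V>1/2$ follows from (I).

For $V=1/2$, set $u=0$ and take a TM carrier $b$ at $0$ and a TE carrier $s$ at $\pi$. All products are resonant, and the set is closed. The envelope equations are Eqs. (1) without their linear terms. With $\theta=2(\arg b-\arg s)$, they give

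$$
\partial_t|s|^2=-2B|b|^2|s|^2\sin\theta,\qquad
\theta_t=2(|b|^2-|s|^2)(1-A-B\cos\theta).
$$

Choose proportional smooth envelopes with $\cos\theta=(1-A)/B$ and $\sin\theta<0$. Then $\theta$ and $|b|^2+|s|^2$ are constant in $t$, so $|b|^2\to0$ at every $x$. Dominated convergence and Eq. (8) complete the proof.

For the parameters and powers of Ref. [3], with $P_a^0=0.03$, result (I) gives the following comparison.

| $P_b^0$ | Gain and displacement in Ref. [3] | Optimal gain, approached at arbitrarily large displacement |
|---|---|---|
| 3.39 | 70%, 13 sites | 11,300% |
| 3.63 | 800%, 4 sites | 12,100% |
| 3.97 | 6000%, 0 sites | about 13,233% |

The difference lies in how the birefringence is overcome. The soliton scheme relies on a high peak intensity, which also raises the Peierls–Nabarro barrier. Here discrete diffraction supplies the phase matching, which is possible once the TE and TM bands meet at $V=1/2$. The peak intensity can then be arbitrarily low, and the beams move freely.

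The price is device size. Our beams are broad packets rather than narrow solitons. We have not estimated the required width, length, or noise tolerance, and make no claim for the 110 waveguides and $z=50$ of Ref. [3]. In addition, (I) uses a tilted and shaped signal, while (II) treats an arbitrary broad unkicked signal only when it is weak. Complete depletion by an unkicked signal is not proved here.

In conclusion, power conservation is the only limit on the gain of a sufficiently large birefringent Kerr array with $V>1/2$. There is no pump-power threshold, and the gain need not decrease with the switching distance.
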